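\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}{\medskip\noindent}

\title{Effective models for dilute spherical inclusions: \\ a justification by expanding a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of the three theorems of G\'erard-Varet on elliptic equations outside many small balls: the strange term, the Brinkman term and the Clausius--Mossotti formula. The strange term is obtained by computing the distance between the sum and the maximum of the potentials of the individual balls. The same computation yields the Brinkman term, with no pressure estimate and no Bogovskii operator. The Clausius--Mossotti formula follows from an orthogonality relation. No auxiliary problem is solved in the perforated domain, and all three results are proved under weaker hypotheses than the original ones.
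\end{abstract}

\section{Introduction}
For each $n$, consider $n$ disjoint balls $B_i = B(x_i,r_n)$ in a fixed compact set $K \subset \R^3$, and put $\Omega_n = \R^3 \setminus \cup_i B_i$. The centers depend on $n$. Their distribution is supposed to have a weak limit:
\begin{equation} \label{H0} \tag{H0}
\frac1n \sum_i \delta_{x_i} \wto \rho(x)\,dx, \qquad \rho \in L^\infty(\R^3).
\end{equation}
We write $K_\rho$ for the support of $\rho$ and $\lambda_n = \frac{4\pi}{3} n r_n^3/|K_\rho|$ for the volume fraction.

\para
Following G\'erard-Varet \cite{GV}, we study three problems, with source $g \in L^{6/5}(\R^3)$ and decay at infinity.
\begin{description}
\item[i)] Absorbing holes:
\begin{equation} \label{Diff}
-\Delta u_n = g \ \text{ in } \Omega_n, \qquad u_n = 0 \ \text{ on } \cup_i B_i.
\end{equation}
\item[ii)] Fixed obstacles in a viscous fluid:
\begin{equation} \label{Sto}
-\Delta u_n + \na p_n = g, \quad \dv u_n = 0 \ \text{ in } \Omega_n, \qquad u_n = 0 \ \text{ on } \cup_i B_i.
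\end{equation}
\item[iii)] Perfect conductors, with $\nu$ the outer normal to $B_i$:
\begin{equation} \label{Con}
-\Delta u_n = g \ \text{ in } \Omega_n, \qquad u_n \text{ constant on each } B_i, \qquad \int_{\pa B_i} \pa_\nu u_n = -\int_{B_i} g.
\end{equation}
\end{description}
The relevant scalings are $r_n = 1/n$ in the first two cases, and $\lambda_n = \lambda \ll 1$ in the third. The corresponding effective equations in $\R^3$ are
\begin{align}
& -\Delta u + 4\pi\rho u = g, \label{Diff_eff} \\
& -\Delta u + \na p + 6\pi\rho u = g, \quad \dv u = 0, \label{Sto_eff} \\
& -\dv\big((1 + 3\lambda|K_\rho|\rho)\na u\big) = g + R_\lambda, \label{Con_eff}
\end{align}
where $R_\lambda$ is an error of size $o(\lambda)$.

\para
The rigorous theory goes back to Marchenko and Khruslov \cite{MK}. Some hypothesis is needed to prevent clustering of the balls, and earlier works can be sorted according to the one they use.
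\begin{itemize}
\item Periodic arrays were treated by Cioranescu and Murat \cite{CM} for \eqref{Diff} and by Allaire \cite{Al} for \eqref{Sto}, with test functions built cell by cell.
\item For \eqref{Sto}, periodicity is replaced by a minimal distance of order $n^{-1/3}$ in \cite{DGR}, and by a milder bound together with a control of local concentrations in \cite{Hi}.
\item Random configurations are covered in \cite{GHV,Sa} for \eqref{Diff} and in \cite{GH} for \eqref{Sto}, through a splitting into good and bad holes. See \cite{HJ} for rates and fluctuations, \cite{DG} for the Clausius--Mossotti formula, and \cite{GVH} for the fluid analogue of \eqref{Con}.
\item For the parabolic version of \eqref{Diff}, Papanicolaou and Varadhan \cite{PV} used the Feynman--Kac formula, and required only the convergence of the Coulomb energy of the centers. We write their condition in the form
\begin{equation} \label{W} \tag{W}
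\limsup_{n\to\infty} \frac{1}{n^2} \sum_{i \neq j} \frac{1}{|x_i - x_j|} \le \iint \frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy.
\end{equation}
Related results, based on stopping times or $\Gamma$-convergence and on the asymptotic additivity of capacity, are in \cite{BCJ,BJ,Ba}.
\end{itemize}

\noindent
Under hypotheses of this generality, the shortest proofs we know are those of \cite{GV}. There, the test function solves an auxiliary boundary value problem in $\Omega_n$, and is compared with an explicit approximation by means of a lifting estimate and $L^p$ elliptic theory. The Stokes case also requires a right inverse of the divergence in the perforated domain, bounded uniformly in $n$, and estimates on the pressures.

\para
Our purpose is to remove most of these steps. All our test functions are explicit, and the argument stays in the energy space. For \eqref{Diff} it uses only the mean value property and the Sobolev and Rellich theorems. For \eqref{Sto} we add one cut-off of the classical flow past a sphere, and for \eqref{Con} the Sobolev extension from a ball.

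\section{Strategy and hypotheses} \label{sec_strategy}
Let $H$ be the Hilbert space $\dot H^1(\R^3) \cap L^6(\R^3)$, with scalar product $(v,w) = \int \na v \cdot \na w$ and norm $\|\cdot\|$. For \eqref{Sto}, $H$ denotes instead the divergence-free fields with components in this space. Let $H_n$ be the closed subspace of elements that vanish on the balls or, for \eqref{Con}, that are constant on each ball. The three problems have the same weak form:
\begin{equation} \label{weak}
u_n \in H_n, \qquad (u_n,v) = \int g \cdot v \quad \text{for all } v \in H_n.
\end{equation}
By the Sobolev inequality, $u_n$ is bounded in $H$. We may therefore work along a subsequence such that $u_n \wto u$, and our task is to identify $u$. Since $\rho \ge 0$, equations \eqref{Diff_eff} and \eqref{Sto_eff} have only one solution in $H$, so in these two cases the whole sequence will converge.

\para
For \eqref{Diff} and \eqref{Sto}, we compare two explicit sequences. The first one, $S_n$, is generated by charges on the spheres. It is orthogonal to $H_n$, but we know little about its values on the balls. The second one, $Z_n$, has exactly the values needed to build a test function, but we know no useful equation for it. We shall check that, for some $U \in H$ and some number $E$,
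\begin{gather}
\limsup_n \|S_n\|^2 \le \|U\|^2 + E, \qquad (S_n,Z_n) \to E, \qquad \limsup_n \|Z_n\|^2 \le E, \label{energies} \\
S_n \wto U, \qquad Z_n \wto 0. \label{limits}
\end{gather}
Expanding the square, we get from \eqref{energies}
$$ \limsup_n \|S_n - Z_n\|^2 \le (\|U\|^2 + E) - 2E + E = \|U\|^2. $$
As $S_n - Z_n \wto U$ by \eqref{limits}, this means that
\begin{equation} \label{strong}
S_n - Z_n \to U \quad \text{strongly in } H.
\end{equation}
This strong convergence is what allows us to pass to the limit in \eqref{weak}. The field that the other balls create on a given ball never has to be corrected.

\para
We now recall the hypotheses of \cite{GV}. The first one, called (A1) there in the case of \eqref{Con}, is
\begin{equation} \label{H1} \tag{H1}
|x_i - x_j| \ge c\,r_n \quad \text{for all } i \neq j, \text{ with a fixed } c > 2.
\end{equation}
Let $G(x) = \frac{1}{4\pi|x|}$ and $G_{St}(x) = \frac{1}{8\pi}\big(\frac{I}{|x|} + \frac{x \otimes x}{|x|^3}\big)$ be the Laplace and Stokes kernels. For $\Gamma = G$ or $G_{St}$, set
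$$ \mathcal{E}_n[\Gamma] = n^2 \sum_i \int_{B_i} \Big| \frac1n \sum_{j \neq i} \Gamma(x - x_j) - \Gamma \star \rho(x) \Big|^2 dx. $$
Hypothesis (H2) of \cite{GV} asks that the sum of $\mathcal{E}_n[G]$ and of another nonnegative term tend to zero. Hypothesis (H2') asks the same of the sum of $\mathcal{E}_n[G_{St}]$ and of three other nonnegative terms. We retain only
\begin{align}
\mathcal{E}_n[G] & \to 0, \label{H2} \tag{H2$_0$} \\
\mathcal{E}_n[G_{St}] & \to 0. \label{H2'} \tag{H2$'_0$}
\end{align}
Each of the next three statements contains the theorem with the same number in \cite{GV}.

\begin{theorem} \label{theo_Diff}
Let $r_n = 1/n$ and $g \in L^{6/5}(\R^3)$. Assume \eqref{H0}, and either \eqref{H2} or \eqref{W}. Then the solutions of \eqref{Diff} tend weakly in $H$ to the solution of \eqref{Diff_eff}.
\end{theorem}

\begin{theorem} \label{theo_Sto}
Let $r_n = 1/n$ and $g \in L^{6/5}(\R^3)^3$. Assume \eqref{H0}, \eqref{H1}, and either \eqref{H2'} or \eqref{W}. Then the solutions of \eqref{Sto} tend weakly in $H$ to the solution of \eqref{Sto_eff}.
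\end{theorem}

\noindent
For \eqref{Con}, we have one sequence of configurations for each small $\lambda$, while $g$, $\rho$ and $c$ are fixed. The hypothesis of \cite{GV}, which we need only for smooth $\varphi$ with $\|\na\varphi\|_{L^\infty} \le 1$, reads
\begin{equation} \label{A2} \tag{A2}
\limsup_{n\to\infty} \frac{1}{n^2} \sum_i \int_{B_i} \Big| \sum_{j \neq i} \na^2 G(x - x_j) \na\varphi(x_j) \Big|^2 dx \le \eta(\lambda).
\end{equation}
It is assumed in \cite{GV} that $\eta(\lambda) \to 0$ as $\lambda \to 0$. Boundedness is enough.

\begin{theorem} \label{theo_Con}
Let $\lambda_n = \lambda$ and $g \in L^{6/5}(\R^3)$. Assume \eqref{H0}, \eqref{H1}, and \eqref{A2} with $\eta(\lambda) = O(1)$ as $\lambda \to 0$. Then every weak accumulation point in $H$ of the solutions of \eqref{Con} satisfies \eqref{Con_eff}, where $R_\lambda \in H'$ and
$$ |\langle R_\lambda, \varphi \rangle| \le o(\lambda)\,\|\na\varphi\|_{L^\infty} \quad \text{for all Lipschitz } \varphi \in H. $$
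The factor $o(\lambda)$ depends neither on $\varphi$ nor on the accumulation point.
\end{theorem}

\section{Proofs}
We denote by $\sigma_i$ the uniform probability measure on $\pa B_i$, and set $\mu_n = \frac1n \sum_i \sigma_i$. By \eqref{H0}, $\mu_n \wto \rho\,dx$. We recall Newton's formula, and its consequence for disjoint balls:
\begin{equation} \label{Newton}
\int \frac{d\sigma_i(y)}{|x-y|} = \min\Big(\frac{1}{r_n}, \frac{1}{|x - x_i|}\Big), \qquad
\iint \frac{d\sigma_i(x)\,d\sigma_j(y)}{|x-y|} = \frac{1}{|x_i - x_j|} \quad (i \neq j).
\end{equation}

\subsection{Proof of Theorem \ref{theo_Diff}} \label{subsec_Diff}
First, \eqref{H2} implies \eqref{W}. Indeed, by the Cauchy--Schwarz inequality and the mean value property,
$$ \Big| \frac{1}{n^2} \sum_{i \neq j} G(x_i - x_j) - \frac1n \sum_i \frac{1}{|B_i|} \int_{B_i} G \star \rho \Big|^2 \le \frac{3}{4\pi}\,\mathcal{E}_n[G], $$
and the second sum tends to $\int \rho\,(G \star \rho)$ by \eqref{H0}, since $G \star \rho$ is continuous.

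\para
Assume now \eqref{W}, and define
$$ w_i(x) = \min\Big(1, \frac{1}{n|x - x_i|}\Big), \qquad S_n = \sum_i w_i, \qquad Z_n = \max_i w_i, \qquad U = 4\pi\,G \star \rho. $$
By \eqref{Newton}, $w_i = \frac{4\pi}{n} G \star \sigma_i$. Hence, for all $v \in H$,
\begin{equation} \label{pairing}
(w_i,v) = \frac{4\pi}{n} \int v\,d\sigma_i, \qquad (S_n,v) = 4\pi \int v\,d\mu_n, \qquad (U,v) = 4\pi \int \rho v.
\end{equation}
The function $Z_n$ equals $1$ on all the balls, and at almost every point its gradient is one of the $\na w_i$. Therefore
$$ \|S_n\|^2 = 4\pi + \frac{4\pi}{n^2} \sum_{i \neq j} \frac{1}{|x_i - x_j|}, \qquad (S_n,Z_n) = 4\pi, \qquad \|Z_n\|^2 \le \sum_i \|w_i\|^2 = 4\pi. $$
As $\|U\|^2$ is $4\pi$ times the right-hand side of \eqref{W}, this gives \eqref{energies} with $E = 4\pi$. In particular both sequences are bounded. So \eqref{limits} follows from \eqref{pairing} with $v \in C_c^\infty$, and from $\int Z_n^4 \le \sum_i \int w_i^4 = Cn^{-2}$. Thus \eqref{strong} holds.

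\para
Let $\varphi \in C_c^\infty(\R^3)$. By Rellich's theorem, $u_n \to u$ and $Z_n \to 0$ in $L^2_{loc}$, whence
$$ (u_n, \varphi Z_n) - (\varphi u_n, Z_n) = \int \na\varphi \cdot (Z_n \na u_n - u_n \na Z_n) \to 0. $$
Also $(\varphi u_n, S_n) = 0$ by \eqref{pairing}. Taking $v = \varphi(1 - Z_n) \in H_n$ in \eqref{weak}, we obtain
$$ \int g\varphi(1 - Z_n) = (u_n,\varphi) + (\varphi u_n, S_n - Z_n) + o(1). $$
By \eqref{limits} and \eqref{strong}, the limit of this identity is
$$ \int g\varphi = (u,\varphi) + (\varphi u, U) = \int \na u \cdot \na\varphi + 4\pi \int \rho u \varphi, $$
which is \eqref{Diff_eff}. \qed

\begin{remark}
The last paragraph is the oscillating test function argument of \cite{CM}. The function $S_n - U$ is the approximation $\Phi_n^1$ of \cite{GV}; see also \cite{HJ}. Taking a maximum of potentials is the usual proof that capacity is subadditive, and spreading charges on spheres is a standard device for Coulomb energies, see for instance \cite{Se}. What we have not found in earlier work is their combination into \eqref{strong}, which makes $1 - \max_i w_i$ a corrector in the sense of \cite{CM}.
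\end{remark}

\subsection{Proof of Theorem \ref{theo_Sto}}
Since $\tr G_{St} = 2G$, hypothesis \eqref{H2'} implies \eqref{H2}, and we may again assume \eqref{W}. For $\delta > 0$, let $\theta_\delta(x,y) \in [0,1]$ be continuous, equal to $1$ for $|x-y| \le \delta$ and to $0$ for $|x-y| \ge 2\delta$. The double sum associated with the continuous kernel $(1 - \theta_\delta)/|x-y|$ converges by \eqref{H0}. Subtracting it from \eqref{W}, we find
\begin{equation} \label{near}
\limsup_n \frac{1}{n^2} \sum_{0 < |x_i - x_j| \le \delta} \frac{1}{|x_i - x_j|} \le \iint \theta_\delta(x,y) \frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy \le C\delta^2.
\end{equation}
Fix $\varphi = \curl\psi$ with $\psi \in C_c^\infty(\R^3)^3$. Such fields are dense in $H$: a field orthogonal to all of them has a harmonic curl in $L^2$, so it vanishes. Constants may now depend on $\psi$, $\rho$ and $c$. We set
$$ S_n = 6\pi\,G_{St} \star (\varphi\mu_n), \qquad U = 6\pi\,G_{St} \star (\rho\varphi), \qquad E = 6\pi \int \rho|\varphi|^2. $$
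As $G_{St}$ is the fundamental solution of the Stokes system, we have for all $v \in H$
\begin{equation} \label{pairing_St}
(S_n,v) = 6\pi \int \varphi \cdot v\,d\mu_n, \qquad (U,v) = 6\pi \int \rho\,\varphi \cdot v.
\end{equation}

\para
{\em Energy of $S_n$.} Let $F(x,y) = 36\pi^2\,\varphi(x) \cdot G_{St}(x-y)\varphi(y)$. Then $|F| \le C/|x-y|$ and
$$ \|S_n\|^2 = \frac{1}{n^2} \sum_{i,j} \iint F\,d\sigma_i\,d\sigma_j, \qquad \|U\|^2 = \iint F(x,y)\rho(x)\rho(y)\,dx\,dy. $$
In the terms $i \neq j$, write $F = (1 - \theta_\delta)F + \theta_\delta F$. The first part is continuous, so its contribution tends to $\|U\|^2 + O(\delta^2)$ by \eqref{H0}. For large $n$ the second part involves only pairs with $|x_i - x_j| \le 3\delta$, and by \eqref{Newton} and \eqref{near} it contributes $O(\delta^2)$ in the limit. As $\delta$ is arbitrary, the sum of the terms $i \neq j$ tends to $\|U\|^2$.

For $i = j$, note that the matrix $\iint G_{St}(x-y)\,d\sigma_i\,d\sigma_i$ commutes with rotations, and has trace $\frac{n}{2\pi}$ by \eqref{Newton}. So it equals $\frac{n}{6\pi} I$. As $\varphi = \varphi(x_i) + O(1/n)$ on $\pa B_i$, we get $\iint F\,d\sigma_i\,d\sigma_i = 6\pi n|\varphi(x_i)|^2 + O(1)$. Altogether,
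$$ \|S_n\|^2 \to \|U\|^2 + E. $$
In particular $S_n$ is bounded, and \eqref{pairing_St} with smooth $v$ shows that $S_n \wto U$.

\para
{\em Definition of $Z_n$.} In place of a maximum, we cut off the vector potential of the flow past a sphere. Let $f(r) = \frac12$ for $r \le 1$ and $f(r) = \frac{3}{4r} - \frac{1}{4r^3}$ for $r \ge 1$. This function is $C^{1,1}$. The field
$$ A_i(x) = f(n|x - x_i|)\ \varphi(x_i) \times (x - x_i) $$
is divergence-free. In $B_i$ it is affine, with $\curl A_i = \varphi(x_i)$. Outside $B_i$,
$$ |\na^k A_i| \le \frac{C}{n|x - x_i|^k} \quad (k = 0,1,2), \qquad \Delta A_i = -\frac{3}{2n}\,\frac{\varphi(x_i) \times (x - x_i)}{|x - x_i|^3}, $$
where we used $\Delta(f(|x|)\,a \times x) = (f'' + 4f'/|x|)\,a \times x$. Since $\|v\| = \|\curl v\|_{L^2}$ on $H$, it follows that
\begin{equation} \label{drag}
\|\curl A_i\|^2 = \int |\Delta A_i|^2 = \frac{9}{4n^2} \cdot \frac{8\pi}{3}\,|\varphi(x_i)|^2 \int_{1/n}^\infty \frac{dr}{r^2} = \frac{6\pi}{n}\,|\varphi(x_i)|^2.
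\end{equation}
Choose $\chi \in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,2/c)$, and put
$$ d_i = \min\Big(n^{-1/2},\ \frac12 \min_{j \neq i} |x_i - x_j|\Big), \qquad \chi_i(x) = \chi\Big(\frac{x - x_i}{d_i}\Big). $$
The $\chi_i$ have disjoint supports, of total volume $O(n^{-1/2})$. By \eqref{H1}, $\chi_i = 1$ on $B_i$ for large $n$. Let $\psi_i$ be $\psi$ minus its first order Taylor polynomial at $x_i$, so that $\curl\psi_i = \varphi - \varphi(x_i)$. Then
$$ Z_n = \sum_i \curl(\chi_i A_i) + \sum_i \curl(\chi_i \psi_i) $$
belongs to $H$ and equals $\varphi$ on every ball. By \eqref{pairing_St}, $(S_n,Z_n) = 6\pi \int |\varphi|^2 d\mu_n \to E$.

\para
{\em Energy of $Z_n$.} The second sum tends to zero in $H$, because $|\na^2(\chi_i\psi_i)| \le C$. In the first one, $\chi_i A_i = A_i$ on $B(x_i, 2d_i/c)$, and $|\na^2(\chi_i A_i)| \le C/(n d_i^2)$ on the rest of $B(x_i,d_i)$. By \eqref{drag},
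$$ \Big\| \sum_i \curl(\chi_i A_i) \Big\|^2 \le \frac{6\pi}{n} \sum_i |\varphi(x_i)|^2 + \frac{C}{n^2} \sum_i \frac{1}{d_i}. $$
The last term tends to zero by \eqref{near}, since for every $\delta > 0$
$$ \frac{1}{d_i} \le n^{1/2} + \frac{2}{\delta} + \sum_{j:\ 0 < |x_i - x_j| \le \delta} \frac{2}{|x_i - x_j|}. $$
Hence $\limsup \|Z_n\|^2 \le E$. Moreover $Z_n \wto 0$, as the volume of its support tends to zero.

\para
{\em Conclusion.} We have checked \eqref{energies} and \eqref{limits}, so \eqref{strong} holds. Take $v = \varphi - Z_n \in H_n$ in \eqref{weak}. As $(u_n,S_n) = 0$ by \eqref{pairing_St},
$$ \int g \cdot (\varphi - Z_n) = (u_n,\varphi) + (u_n, S_n - Z_n). $$
In the limit, $\int g \cdot \varphi = (u,\varphi) + 6\pi \int \rho\,u \cdot \varphi$, which is the weak form of \eqref{Sto_eff}. \qed

\begin{remark}
Localized versions of the flow past a sphere are classical test functions \cite{Al,DGR,Hi}. One usually integrates by parts against them, which brings in their pressure and stress. Here only an upper bound on their energy is needed.
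\end{remark}

\subsection{Proof of Theorem \ref{theo_Con}}
Constants now depend only on $c$ and $\rho$. We start with the standard bound
\begin{equation} \label{dist}
\dist(v,H_n) \le C\,\|\na v\|_{L^2(\cup_i B_i)}, \qquad v \in H.
\end{equation}
To see it, let $m_i$ be the mean of $v$ on $B_i$. By Sobolev extension and the Poincar\'e--Wirtinger inequality, $(v - m_i)|_{B_i}$ has an extension $v_i \in H_0^1(B(x_i, c r_n/2))$ with $\|v_i\| \le C\|\na v\|_{L^2(B_i)}$. The constant is invariant under scaling. By \eqref{H1} the enlarged balls are disjoint, so $v - \sum_i v_i \in H_n$ and \eqref{dist} follows.

\para
Let $u_0 = G \star g$. By \eqref{weak}, $u_n$ is the orthogonal projection of $u_0$ on $H_n$. The balls have total volume $\lambda|K_\rho|$, so \eqref{dist} gives
\begin{equation} \label{omega}
\|u_n - u_0\| \le C\omega(\lambda), \qquad \omega(\lambda) := \sup_{|D| \le \lambda|K_\rho|} \|\na u_0\|_{L^2(D)} \xrightarrow[\lambda \to 0]{} 0.
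\end{equation}
The same bound holds for $\|u - u_0\|$. With $\beta = 3\lambda|K_\rho| = 4\pi n r_n^3$, the remainder in \eqref{Con_eff} is by definition
$$ \langle R_\lambda, \varphi \rangle = (u - u_0, \varphi) + \beta \int \rho\,\na u \cdot \na\varphi. $$
This form is continuous on $H$. By homogeneity and mollification, it suffices to bound it for smooth $\varphi \in H$ with $\|\na\varphi\|_{L^\infty} \le 1$.

\para
Consider the sum of dipoles
$$ S_n(x) = \sum_i \na\varphi(x_i) \cdot (x - x_i)\,\min\Big(1, \frac{r_n^3}{|x - x_i|^3}\Big). $$
Its $i$-th term is harmonic off $\pa B_i$, with normal derivative $\na\varphi(x_i) \cdot \nu$ from inside and $-2\na\varphi(x_i) \cdot \nu$ from outside. Hence, for all $v \in H$,
\begin{equation} \label{pairing_Con}
(S_n,v) = 3 \sum_i \int_{B_i} \na\varphi(x_i) \cdot \na v \ \xrightarrow[n\to\infty]{} \ \beta \int \rho\,\na\varphi \cdot \na v.
\end{equation}
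The limit holds because $3\sum_i 1_{B_i} \na\varphi(x_i)$ is bounded in $L^2$ and, by \eqref{H0}, tends to $\beta\rho\na\varphi$ in the sense of distributions. The equality in \eqref{pairing_Con} shows that $(S_n,u_n) = 0$. Using the limit with $v = u_0$, we deduce
\begin{equation} \label{identity}
\langle R_\lambda, \varphi \rangle = \lim_n\,(u_n - u_0,\ \varphi - S_n) + \beta \int \rho\,\na(u - u_0) \cdot \na\varphi.
\end{equation}
On $B_i$ we have
$$ \na(\varphi - S_n)(x) = \na\varphi(x) - \na\varphi(x_i) + \frac{\beta}{n} \sum_{j \neq i} \na^2 G(x - x_j)\na\varphi(x_j), $$
so that $\limsup_n \dist(\varphi - S_n, H_n) \le C\lambda\sqrt{\eta(\lambda)}$ by \eqref{dist} and \eqref{A2}. Since $u_n - u_0$ is orthogonal to $H_n$, the scalar product in \eqref{identity} is bounded by $\|u_n - u_0\| \dist(\varphi - S_n, H_n)$. Applying \eqref{omega} to both terms of \eqref{identity}, we conclude that
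$$ |\langle R_\lambda, \varphi \rangle| \le C\lambda\,\omega(\lambda)\big(\sqrt{\eta(\lambda)} + 1\big), $$
which is $o(\lambda)$. \qed

\begin{remark}
The dipole sum and an estimate of type \eqref{dist} are used in \cite{GV} as well. The idea of exploiting the smallness of $\na u_0$ on the balls appears, for suspensions and more regular sources, in \cite{GVH,GVM}. Identity \eqref{identity} replaces the auxiliary problem and the Calder\'on--Zygmund estimate of \cite{GV}.
\end{remark}

\section{Further comments on the hypotheses}
Nothing in this section is needed for the proofs. We only indicate the scope of \eqref{W}.

\para
Under \eqref{H0}, the cut-off $\theta_\delta$ shows that the bound by $C\delta^2$ in \eqref{near} is in fact equivalent to \eqref{W}. This bound holds when the minimal distance between the centers is at least of order $n^{-1/3}$, since each center then has at most $Cnt^3$ others within distance $t$.

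\para
Next, let $x_1, x_2, \dots$ be independent with law $\rho$, and $r_n = 1/n$. Then \eqref{H0} holds almost surely. So does \eqref{W}, by the strong law for $U$-statistics \cite{Ho}: if $h$ is symmetric and $h(x_1,x_2)$ is integrable, the average of $h(x_i,x_j)$ over $i < j \le n$ tends almost surely to its expectation. If \eqref{H1} fails with $c = 3$ for some $n \in [2^k, 2^{k+1}]$, then two of the first $2^{k+1}$ points lie within distance $3 \cdot 2^{-k}$. This has probability $O(2^{-k})$, so by the Borel--Cantelli lemma, \eqref{H1} holds almost surely for all large $n$. The convergence in Theorems \ref{theo_Diff} and \ref{theo_Sto} is therefore almost sure, while it is obtained in probability in \cite{GV}.

\para
Finally, \eqref{W} is strictly weaker than \eqref{H2}, even under \eqref{H0} and \eqref{H1}. Start from configurations satisfying \eqref{H0}, \eqref{H1} and \eqref{W}, and let $m = \lfloor n^{1/6} \rfloor$. Enlarging $K$, move $m^3$ of the centers to an $m \times m \times m$ grid of mesh $c/n$, at distance at least $1$ from the other centers. This preserves \eqref{H0} and \eqref{H1}. At each point of the grid, $\frac1n \sum_{j \neq i} |x_i - x_j|^{-1}$ is of order $m^2$. The sum in \eqref{W} thus increases by at most $Cm^5/n \to 0$, whereas $\mathcal{E}_n[G]$ is at least of order $m^7/n \to \infty$.

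\end{document}
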